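\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbf{b}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Quasipositive homogeneous links are positive]{Quasipositive links represented by alternating or homogeneous diagrams are positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link diagram is {\em homogeneous} if the crossing sign is constant on each block of its Seifert graph. Alternating diagrams and positive diagrams are of this kind. In 2005 Baader asked whether a quasipositive link with an alternating, or more generally a homogeneous, diagram must be positive. Affirmative answers exist for rational links and other special families, and they depend on knowing the braid index or the maximal self-linking number. In this paper we give an affirmative answer for all homogeneous links, by proving a conjecture of Ito on the HOMFLY polynomial. For alternating links we also show that each block pushes an extreme degree of the HOMFLY polynomial outward by at least twice its number of disjoint directed cuts. This bounds the number of negative bands in any band presentation. It also extends the primitive block formula for the braid index of a rational link to a lower bound for all alternating links.
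\end{abstract}

\maketitle

\section{Introduction}

Quasipositive links were introduced by Rudolph~\cite{Ru1} more than forty years ago. They are the closures of products of conjugates of the positive generators of a braid group, and by~\cite{Ru1,BO} they are the links in which complex plane curves meet a round sphere transversally. Every positive link is quasipositive~\cite{Na,Ru3}, and the converse is false. A standard obstruction to quasipositivity comes from the Morton--Franks--Williams inequality~\cite{FW,Mo}:
\begin{equation}\label{eq:MFW}
w(D)-s(D)+1\le e(K)\le E(K)\le w(D)+s(D)-1.
\end{equation}
Here $D$ is a diagram of the oriented link $K$ with writhe $w(D)$ and $s(D)$ Seifert circles, and $e(K)$ and $E(K)$ are the lowest and the highest power of $v$ in the HOMFLY polynomial $P_K(v,z)$. It is used together with the slice-Bennequin inequality of Rudolph~\cite{Ru2}, which passes from closed braids to all diagrams by Yamada's theorem~\cite{Ya}:
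\begin{equation}\label{eq:sB}
w(D)-s(D)+1\le 1-\chi_4(K).
\end{equation}
Here $\chi_4(K)$ is the largest Euler characteristic of a smooth oriented surface in the four-ball that is bounded by $K$ and has no closed component. A quasipositive closed braid gives equality in~\eqref{eq:sB}.

In 2005 Baader asked whether every quasipositive alternating link has a positive diagram~\cite[Question (4)]{Ba1}. He raised the same question for Cromwell's homogeneous links, and he showed that homogeneous {\em strongly} quasipositive knots are positive~\cite{Ba2}; see~\cite{AT,BBG} for links. The alternating case of the question appears again in~\cite{BBG,Oz}.

Orevkov~\cite{Or} answered the question for alternating diagrams whose number of Seifert circles is the braid index, and for the links whose braid index is computed in~\cite{DEHL}. These include rational links and alternating Montesinos links. Ito~\cite{It1} answered it for homogeneous diagrams that realize the maximal self-linking number. Such arguments need an optimal diagram, which is not known for a general alternating link. In 2025 Ito~\cite{It2} proved that $e(K)\le 1-\chi_4(K)$ for homogeneous links and conjectured that equality holds only for positive links. He noted that this would answer Baader's question, which was still open even for alternating links.

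A block-by-block count appears in the treatment of rational links by Diao, Ernst and Hetyei~\cite{DEH}. They cut a reduced alternating diagram into {\em primitive blocks}, on each of which the crossing sign is constant, and they find that the blocks make separate contributions to the braid index and to the HOMFLY polynomial. Our count is similar, and it applies to diagrams that have no continued fraction. We use the blocks of the Seifert graph, reviewed in Section~\ref{sec:blocks}. The contribution of a block $B$ is the largest number $\mu(B)$ of disjoint directed cuts in it. In Section~\ref{sec:rings} we convert these cuts into disjoint curves that we call {\em rings}, and in Section~\ref{sec:resolve} we show that each ring improves a degree bound for the HOMFLY polynomial. Ito's conjecture and Baader's question are settled for all homogeneous links in Section~\ref{sec:qp}. That section is short and depends only on Section~\ref{sec:blocks}.

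The rings give much more for alternating links. In Section~\ref{sec:braid} we prove that a connected reduced alternating diagram satisfies
$$
e(K)\le \sigma(K)-2\sum_{B\text{ negative}}\mu(B),\qquad
E(K)\ge \sigma(K)+2\sum_{B\text{ positive}}\mu(B),
$$
where the signature $\sigma$ is normalized to be $2$ on the positive trefoil. Hence the braid index satisfies $\br(K)\ge 1+\sum_B\mu(B)$. This strengthens the bound $\br(K)\ge 1+s(D)/2$ of Stoimenow~\cite[Theorem 6.1]{St}, by a factor approaching two on some families. In Section~\ref{sec:connect} we show that for rational links it is an equality and agrees with the formula in~\cite{DEH}.

The bound is not an equality for every alternating link. If the Seifert graph is a $4$-cycle with all edges doubled, then the bound is $3$, whereas the braid index is $4$ by~\cite{DHL}. It would be interesting to find a refinement of $\mu(B)$ that takes multiple edges into account.

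\section{Homogeneous diagrams and their blocks}\label{sec:blocks}

All links are oriented and all diagrams lie on the sphere. The HOMFLY polynomial is $1$ on the unknot and satisfies
\begin{equation}\label{eq:skein}
v^{-1}P(D_+)-vP(D_-)=zP(D_0).
\end{equation}
We say that $v^iz^j$ {\em occurs} in $P_K$ if its coefficient is not zero. The following facts are standard~\cite{LM,Li}. All exponents $j$ that occur in $P_K$ have the same parity. The mirror image of $K$ has the polynomial $P_K(v^{-1},-z)$. A split union of $K$ and $K'$ has the polynomial $\delta P_KP_{K'}$, where $\delta=(v^{-1}-v)/z$. We have
\begin{equation}\label{eq:special}
P_K(v,v^{-1}-v)=1\quad\mbox{and}\quad P_K(t,t^{1/2}-t^{-1/2})=V_K(t),
\end{equation}
where $V_K$ is the Jones polynomial. Finally, if $D$ has $c(D)$ crossings and $v^iz^j$ occurs, then by Morton~\cite{Mo}
\begin{equation}\label{eq:Morton}
j\le c(D)-s(D)+1.
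\end{equation}
We write $c_\pm(D)$ for the numbers of positive and negative crossings, and we drop $D$ from the notation when it is clear.

The {\em Seifert graph} $\Gamma$ of $D$ has the Seifert circles as vertices and the crossings as edges. It is bipartite. A {\em block} is a maximal connected subgraph that has at least one edge and no cut vertex. For a block $B$ with $s(B)$ vertices and $c(B)$ edges we put $\beta(B)=c(B)-s(B)+1$. Thus $\beta(B)=0$ exactly when $B$ is a bridge of $\Gamma$. The bridges are the nugatory crossings of $D$, and switching such a crossing does not change the link. A diagram without nugatory crossings is {\em reduced}.

\begin{definition}
Following Cromwell~\cite{Cr}, we call $D$ {\em homogeneous} if in each block all crossings have the same sign. For such a diagram let $\beta_+$ and $\beta_-$ be the sums of $\beta(B)$ over the positive and the negative blocks, respectively. If $D$ has $p$ connected pieces, we set
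$$
\omega(D)=\beta_+-\beta_--p+1.
$$
\end{definition}

A maximal spanning forest of $\Gamma$ meets each block in a spanning tree. It therefore omits exactly $\beta_+$ positive and $\beta_-$ negative edges, and $\beta_++\beta_-=c-s+p$. Alternating diagrams are homogeneous~\cite{Cr}. For a connected reduced alternating diagram $\omega(D)$ is the signature (see~\cite{Tr,It2}), although our proofs do not use this.

For a connected diagram $D$, let $h_D(v)$ be the coefficient of $z^{c-s+1}$ in its HOMFLY polynomial. For a block $B$, let $D_B$ be the diagram formed by the Seifert circles and the crossings of $B$ alone. Murasugi and Przytycki~\cite{MP} proved that $h$ is multiplicative when a diagram is split into the two parts on either side of a Seifert circle. After all such splittings, the remaining cut vertices correspond to connected sums. So their theorem may be stated as follows.

\begin{proposition}[Murasugi--Przytycki]\label{prop:MP}
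Every connected diagram satisfies $h_D=\prod_B h_{D_B}$, where $B$ runs over the blocks of $\Gamma$.
\end{proposition}

The next statement is implicit in~\cite{Cr} and was pointed out by Ito~\cite{It2}. We include a proof.

\begin{proposition}\label{prop:top}
If $D$ is a connected homogeneous diagram of $K$, then $v^iz^{\beta_++\beta_-}$ occurs in $P_K$ for some $i\le\beta_+-\beta_-$.
\end{proposition}
\begin{proof}
Let $B$ be a positive block. By~\eqref{eq:MFW} and~\eqref{eq:Morton}, every $v^iz^j$ occurring in $P(D_B)$ satisfies $i\ge\beta(B)\ge j$. The substitution $z=v^{-1}-v$ turns it into $v^{i-j}(1-v^2)^j$, which vanishes at $v=0$ unless $i=j=\beta(B)$. By~\eqref{eq:special}, the coefficient of $v^{\beta(B)}$ in $h_{D_B}$ is therefore $1$. Taking mirror images, we see that $v^{-\beta(B)}$ occurs in $h_{D_B}$ if $B$ is negative. Lowest degrees add under multiplication, so the statement follows from Proposition~\ref{prop:MP}.
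\end{proof}

\begin{example}\label{ex:hex}
Let $B_0$ be the plane graph consisting of a hexagon and a central vertex joined to every other vertex of the hexagon. Let $D_0$ be the alternating diagram with Seifert graph $B_0$ and nine negative crossings. Then $s=7$ and $\omega(D_0)=-3$. The polynomial of its mirror image is listed in~\cite{Ka}, and it gives
\begin{align*}
-P(D_0)={}&(3v^{-7}+3v^{-5}+v^{-3})z^3+(-4v^{-9}+4v^{-7}+3v^{-5})z\\
&+(v^{-11}-3v^{-9}+2v^{-7})z^{-1}.
\end{align*}
\end{example}

\section{Converting directed cuts into rings}\label{sec:rings}

\begin{definition}
Color the vertices of a block $B$ black and white so that adjacent vertices differ. A {\em directed cut} is the set of all edges between a vertex set $U$ and its complement, provided that this set is not empty and each of its edges has its black end in $U$. Let $\mu(B)$ be the largest number of pairwise disjoint directed cuts in $B$. For a homogeneous diagram, $\mu_+$ and $\mu_-$ denote the sums of $\mu(B)$ over the positive and the negative blocks, respectively.
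\end{definition}

Exchanging the colors does not change the directed cuts. The edges at any one vertex form a directed cut, and vertices of the same color give disjoint cuts. Hence $\mu(B)$ is at least the size of the larger color class, and in particular
\begin{equation}\label{eq:half}
\mu(B)\ge \lceil s(B)/2\rceil.
\end{equation}

Of the four corners at a crossing, we call the one between the two incoming strands the {\em rear}, and the one between the two outgoing strands the {\em front}.

\begin{definition}
A {\em ring} of a diagram $D$ is an oriented simple closed curve that meets $D$, meets it only at crossings, and passes through each of these crossings from the rear to the front. A ring is {\em negative} if all crossings on it are negative.
\end{definition}

The simplest example is the curve through the two crossings of a full twist of oppositely directed strands. Such twists make up the all-even diagrams used in~\cite{DEH}.

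\begin{proposition}\label{prop:rings}
A connected homogeneous diagram has at least $\mu_-$ pairwise disjoint negative rings.
\end{proposition}
\begin{proof}
Let $G$ be the directed graph whose vertices are the regions of $D$, with one edge through each crossing from the rear to the front.

{\bf\noindent Step 1:} Every directed cut of a block $B$ contains the crossings of a directed cycle of $G$.

Draw each crossing as a short segment joining two Seifert circles. A circle with segments of $B$ on both sides would be a cut vertex of $B$. So all segments of $B$ lie in one component $\Omega$ of the complement of the Seifert circles. Shrink each component of $S^2\setminus\Omega$ to a point. The segments in $\Omega$ then form a plane graph $\Gamma_\Omega\subseteq\Gamma$ whose faces are the regions of $D$ in $\Omega$. Since $B$ is a block of $\Gamma_\Omega$, the given cut is also the set of all edges of $\Gamma_\Omega$ between some vertex set $U$ and its complement.

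Color a boundary circle of $\Omega$ black if $\Omega$ is on its right, and white otherwise. The two circles at a segment run in the same direction as the edge of $G$ through it. Thus each segment has a black and a white end, and the edge of $G$ has the black end on its left. We may assume that all edges of the cut have their black ends in $U$. A walk around a face leaves $U$ as often as it enters $U$. Consequently, among the edges of $G$ through the cut, as many enter each face as leave it. These edges therefore contain a directed cycle.

{\bf\noindent Step 2:} The cycles can be made disjoint as curves.

By a {\em circuit} we mean a closed curve that meets $D$, meets it only at negative crossings, and passes each of these once, from the rear to the front. Consider families of circuits in which no crossing is used twice, and let $n$ be the largest size of such a family. Step 1 gives $n\ge\mu_-$. In a family of size $n$ no circuit enters a region twice, since it could then be split into two circuits. The regions are discs because $D$ is connected. So we may draw the arcs of the circuits in each region as chords between corners, in general position. Each circuit is then simple. Choose a family of size $n$, drawn in this way, with the fewest intersection points.

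Suppose that two circuits meet, and smooth all their mutual intersections according to the orientation. The two arcs at a smoothed point lie on different curves, as is always the case for Seifert circles, so we obtain at least two closed curves. None of them lies within a region, because two crossing chords are replaced by two arcs between corners. Hence they are circuits, and by the maximality of $n$ there are exactly two. The new family has fewer intersection points, and redrawing its arcs as chords does not increase their number. This contradiction shows that the chosen circuits are disjoint negative rings.
\end{proof}

\begin{example}\label{ex:hex2}
The graph $B_0$ of Example~\ref{ex:hex} has a color class of size four. It has nine edges and no bridge, so it cannot have five disjoint cuts, and $\mu(B_0)=4$. The four rings of $D_0$ surround the central Seifert circle and the three Seifert circles of degree two.
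\end{example}

\section{Resolving a diagram along its rings}\label{sec:resolve}

In this section the diagrams are arbitrary. We set $u=vz$ and $y=v^2$, and we consider the subring
$$
R=\Z[u^{\pm1},y]\quad\mbox{of}\quad \Z[v^{\pm1},z^{\pm1}].
$$
Note that $\delta=(1-y)/u$ belongs to $R$, and that~\eqref{eq:skein} reads
\begin{equation}\label{eq:uy}
D_+=yD_-+uD_0,\qquad D_-=y^{-1}D_+-uy^{-1}D_0.
\end{equation}
Thus each negative crossing that we resolve costs one factor $y^{-1}$. We will show that each negative ring saves one of these factors. Some rings call for a descending resolution and others for an ascending one, so we work with tangles and treat the rings one at a time.

Let $\Delta$ be a disc with $n$ {\em inputs} and $n$ {\em outputs} marked on its boundary. The skein module $\Sk(\Delta)$ is generated over $\Z[v^{\pm1},z^{\pm1}]$ by the oriented tangle diagrams with these ends. The relations are the Reidemeister moves, the relation~\eqref{eq:uy}, and the rule that a disjoint trivial circle is a factor $\delta$. For $n=0$ the module is free on the empty diagram.

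Let $\prec$ be a total order on the inputs and $\pi$ a bijection from the inputs to the outputs. We denote by $T(\prec,\pi)$ the tangle made of chords from each input $p$ to $\pi(p)$, in which chords with earlier inputs lie above those with later inputs. Suppose that we traverse the arcs of a diagram in the order $\prec$, and then its $r$ closed components. If we reach every crossing first on the overstrand, then the components are unknotted and stacked, so the diagram equals $\delta^rT(\prec,\pi)$ for some $\pi$. The same conclusion holds if we traverse the arcs in the reverse order and reach every crossing first on the understrand.

\begin{proposition}\label{prop:basis}
For each fixed order $\prec$, the $n!$ tangles $T(\prec,\pi)$ form a basis of $\Sk(\Delta)$.
\end{proposition}

This is well known. The tangles span by the usual descending resolution. A homeomorphism of the ball moves the ends to the position they have for braids, and then the module is the Hecke algebra, which is free of rank $n!$ by~\cite{MT}. A spanning set of that size is a basis.

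\begin{definition}
An element of $\Sk(\Delta)$ is {\em integral} if, for {\em every} order $\prec$, its coefficients in the basis $\{T(\prec,\pi)\}_\pi$ belong to $R$. For $n=0$ the integral elements are the elements of $R$.
\end{definition}

For an input $p$ and an output $q$, let $\Delta_{pq}$ be the disc $\Delta$ with these two marks erased.

\begin{lemma}\label{lem:peel}
Let $X\in\Sk(\Delta)$ be integral and let $p$ be an input. Then there are integral elements $X_q\in\Sk(\Delta_{pq})$ such that $X$ is the sum, over all outputs $q$, of $X_q$ with a chord from $p$ to $q$ placed above it. The same holds with ``below'' in place of ``above''.
\end{lemma}
\begin{proof}
Placing the chords above defines a linear map $\bigoplus_q\Sk(\Delta_{pq})\to\Sk(\Delta)$. Choose any order of the inputs other than $p$, and extend it by putting $p$ first. The map takes the corresponding basis of the direct sum onto the corresponding basis of $\Sk(\Delta)$, so it is an isomorphism. Let $(X_q)_q$ be the preimage of $X$, which does not depend on the chosen order. For each choice of order, the coefficients of $X_q$ are coefficients of $X$, and so they lie in $R$. For the second statement we put $p$ last.
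\end{proof}

A {\em box} is a closed disc in the interior of $\Delta$ with inputs and outputs on its boundary. If we draw a diagram outside some disjoint boxes and fill each box with an element of its skein module, we obtain an element of $\Sk(\Delta)$ by multilinearity.

\begin{lemma}\label{lem:boxes}
Let $X\in\Sk(\Delta)$ be given by a diagram with boxes, each filled with an integral element. If there are $m$ negative crossings outside the boxes, then $y^mX$ is integral.
\end{lemma}
\begin{proof}
Fix an order $\prec$. We travel along the diagram, starting from the inputs of $\Delta$ in this order. When these are used up, we start from any unvisited point of the diagram outside the boxes and travel until we return to it, and we repeat this as long as possible. On the way we expand $X$ by the following rules, continuing the trip separately in each resulting term.
\begin{enumerate}
\item If we reach a crossing outside the boxes for the first time and on the overstrand, we keep it.
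\item If we reach such a crossing for the first time and on the understrand, we apply~\eqref{eq:uy}. We continue along the new overstrand in one term and along the smoothed strand in the other.
\item If we reach an input $p$ of a box, we apply Lemma~\ref{lem:peel} to the integral element that remains in the box, and we continue along the chord from $p$. This chord lies below the chords split off earlier and above the new remainder, which is again integral.
\end{enumerate}
A crossing reached for the second time is left as it is. Each rule uses up a crossing or an input of a box, so the process ends. At the end the remainder in each box is an element of $R$. Every crossing, including those between chords, has been reached first on the overstrand, so each final diagram equals some $\delta^rT(\prec,\pi)$.

The coefficient of a final diagram is a product of elements of $R$ from the boxes, a factor $1$, $y$ or $u$ for each positive crossing outside the boxes, and a factor $1$, $y^{-1}$ or $-uy^{-1}$ for each negative one. Hence it belongs to $y^{-m}R$.
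\end{proof}

\begin{lemma}\label{lem:ring}
Let $X\in\Sk(\Delta)$ be given by a diagram with one box $\Delta'$, filled with an integral element. Suppose that the annulus between $\partial\Delta'$ and $\partial\Delta$ is a thin neighborhood of a negative ring with $m$ crossings. Then $y^{m-1}X$ is integral.
\end{lemma}
\begin{proof}
The diagram in the annulus consists of $m\ge1$ pairs of strands. The two strands of a pair cross once, one of them running inward and the other outward. The ring passes each crossing from the rear to the front, and each crossing is negative. Hence every overstrand goes from the right side of the ring to its left side. This leaves two cases. Fix an order $\prec$ of the inputs of $\Delta$.

{\bf\noindent Case 1:} All inward strands are overstrands. We use the process in the proof of Lemma~\ref{lem:boxes}. The trip starts on an inward strand, so its first step is an application of rule~(1) to a crossing of the ring. This crossing contributes the factor $1$ to every term, and all coefficients belong to $y^{-(m-1)}R$.

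{\bf\noindent Case 2:} All inward strands are understrands. We use the same process with ``over'' and ``under'' exchanged, and with ``above'' and ``below'' exchanged, and we take the inputs of $\Delta$ in the reverse of the order $\prec$. Rule~(3) now uses the second statement of Lemma~\ref{lem:peel}. The final diagrams are again of the form $\delta^rT(\prec,\pi)$. The first crossing is again kept in every term, and all coefficients belong to $y^{-(m-1)}R$.
\end{proof}

\begin{theorem}\label{thm:rings}
Let $D$ be any diagram of $K$ with $k$ pairwise disjoint negative rings. Then every $v^iz^j$ occurring in $P_K$ satisfies
$$
i-j\ge 2k-2c_-(D).
$$
\end{theorem}
\begin{proof}
Remove from the sphere a small open disc around a point of $D$ that is not a crossing. The remaining disc $\Delta_0$ has one input and one output, and it contains all rings. Each ring $\gamma$ bounds a disc in $\Delta_0$. Let $\Delta'_\gamma$ be a slightly smaller disc and $\Delta_\gamma$ a slightly larger one. Any two of these discs are nested or disjoint.

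Let $\Delta$ be one of the discs $\Delta_0$, $\Delta'_\gamma$, $\Delta_\gamma$. Let $m(\Delta)$ be the number of negative crossings in $\Delta$, and $k(\Delta)$ the number of the given rings in $\Delta$. We claim that
$$
y^{m(\Delta)-k(\Delta)}\,(D\cap\Delta)
$$
is integral, and we prove this by induction on inclusion. For $\Delta_0$ and $\Delta'_\gamma$ it follows from Lemma~\ref{lem:boxes}, where the boxes are the discs $\Delta_\eta$ of the outermost rings $\eta$ inside $\Delta$, if there are any. For $\Delta_\gamma$ it follows from Lemma~\ref{lem:ring} with the box $\Delta'_\gamma$.

In $\Sk(\Delta_0)$ the tangle $D\cap\Delta_0$ is $P_K$ times a single chord. Hence $P_K\in y^{k-c_-}R$. Since $u^jy^l=v^{j+2l}z^j$, this is the stated inequality.
\end{proof}

\begin{example}
For the diagram $D_0$ of Examples~\ref{ex:hex} and~\ref{ex:hex2}, the theorem gives $i-j\ge 8-18=-10$. Equality holds for $v^{-7}z^3$, $v^{-9}z$ and $v^{-11}z^{-1}$.
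\end{example}

\begin{remark}
Directed cuts are already known to control the top power of $z$. For a block, $h_{D_B}$ is given by the interior polynomial of $B$~\cite{KM,KP}. K\'alm\'an and T\'othm\'er\'esz~\cite{KT} express the degree of that polynomial through the smallest number of edges meeting all directed cuts, and this number is $\mu(B)$ by the Lucchesi--Younger theorem~\cite{LY}. Their result suggested Theorem~\ref{thm:rings}. In Section~\ref{sec:braid} we need the inequality for all powers of $z$.
\end{remark}

\section{The positivity of quasipositive homogeneous links}\label{sec:qp}

Ito~\cite{It2} observed that his conjecture cannot be read off from $h_D$ alone. The next lemma produces a term with a lower power of $z$.

\begin{lemma}\label{lem:second}
Let $M$ be the highest power of $z$ in $P_K$. If $v^az^M$ occurs in $P_K$ and $a<M$, then $e(K)\le a-2$.
\end{lemma}
\begin{proof}
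Write $P_K=\sum p_{ij}v^iz^j$, and let $d$ be the smallest value of $i-j$ with $p_{ij}\ne0$. Then $d\le a-M<0$. By~\eqref{eq:special} we have the identity of Laurent series
$$
\sum_{i,j} p_{ij}\,v^{i-j}(1-v^2)^j=1.
$$
Comparing the coefficients of $v^d$ gives $\sum_{i-j=d}p_{ij}=0$. So at least two monomials with $i-j=d$ occur. Their exponents $j$ are distinct, at most $M$, and of the same parity as $M$. One of them therefore has $j\le M-2$, and for this one $i=d+j\le a-2$.
\end{proof}

\begin{theorem}\label{thm:Ito}
Let $D$ be a homogeneous diagram of $K$. If every negative crossing of $D$ is nugatory, then $e(K)=\omega(D)$. Otherwise $e(K)\le\omega(D)-2$.
\end{theorem}
\begin{proof}
If $D$ has $p$ connected pieces, then each of $e(K)$ and $\omega(D)$ is the sum of the corresponding numbers for the pieces, minus $p-1$. So we may assume that $D$ is connected. By Proposition~\ref{prop:top} and~\eqref{eq:Morton}, the highest power of $z$ is $M=\beta_++\beta_-$, and $v^az^M$ occurs for some $a\le\beta_+-\beta_-=\omega(D)$.

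{\bf\noindent Case 1:} Every negative crossing is nugatory. Then $\beta_-=0$. Switching the negative crossings gives a positive diagram of $K$, and~\eqref{eq:MFW} yields $e(K)\ge c-s+1=\omega(D)$. We also have $e(K)\le a\le\omega(D)$.

{\bf\noindent Case 2:} Some negative crossing is not nugatory. Then $\beta_->0$, so $a<M$. Lemma~\ref{lem:second} gives $e(K)\le a-2\le\omega(D)-2$.
\end{proof}

\begin{example}\label{ex:61}
One chirality of the knot $6_1$ has an alternating diagram whose blocks are a positive $4$-cycle and a negative $2$-cycle. Here $\omega(D)=0$ and
$$
P_K=v^{-2}-v^2+v^4-(1+v^2)z^2.
$$
The top coefficient only shows that $e(K)\le0$. The term $-z^2$ has $i-j=-2$, and it forces the term $v^{-2}$.
\end{example}

The following inequality is a special case of~\cite[Theorem 1.4]{CC}, as explained in~\cite{It2}. It has a short direct proof.

\begin{proposition}\label{prop:slice}
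If $D$ is a homogeneous diagram of $K$, then $\omega(D)\le1-\chi_4(K)$.
\end{proposition}
\begin{proof}
Smooth the $\beta_-$ negative crossings outside a maximal spanning forest of $\Gamma$, and call the new link $K'$. Each smoothing is a saddle move, so $\chi_4(K')\ge\chi_4(K)-\beta_-$. The remaining negative crossings are now bridges. Switching them gives a positive diagram of $K'$ with $s$ Seifert circles and $c-\beta_-$ crossings. By~\eqref{eq:sB},
$$
\chi_4(K)-\beta_-\le\chi_4(K')\le s-c+\beta_-=p-\beta_+,
$$
where $p$ is the number of connected pieces of $D$. This is the claim.
\end{proof}

A {\em positive band} in a braid group is a conjugate of a positive generator, and a {\em negative band} is the inverse of a positive band. Suppose that $K$ is the closure of an $n$-braid that is a product of $k_+$ positive and $k_-$ negative bands. We call this a {\em band presentation} of $K$. Deleting a band is a saddle move, and the closure of the trivial braid bounds $n$ discs. Hence
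\begin{equation}\label{eq:bands}
\chi_4(K)\ge n-k_+-k_-.
\end{equation}
The closed braid diagram has $n$ Seifert circles and writhe $k_+-k_-$. By definition, $K$ is quasipositive if it has a band presentation with $k_-=0$. We can now answer Baader's question.

\begin{theorem}\label{thm:Baader}
Let $K$ be a link with a homogeneous diagram $D$, for instance an alternating one. The following are equivalent:
\begin{enumerate}
\item every negative crossing of $D$ is nugatory;
\item $K$ is positive;
\item $K$ is quasipositive;
\item some diagram of $K$ gives equality in the slice-Bennequin inequality~\eqref{eq:sB};
\item $e(K)=1-\chi_4(K)$.
\end{enumerate}
In particular, every reduced homogeneous diagram of a quasipositive link is a positive diagram.
\end{theorem}
\begin{proof}
Switching nugatory crossings shows that (1) implies (2). That (2) implies (3) is the theorem of Nakamura and Rudolph~\cite{Na,Ru3}. By~\eqref{eq:bands} with $k_-=0$, (3) implies (4). For any diagram $D'$ of $K$, the inequality~\eqref{eq:MFW}, Theorem~\ref{thm:Ito} and Proposition~\ref{prop:slice} give
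$$
w(D')-s(D')+1\le e(K)\le\omega(D)\le1-\chi_4(K).
$$
Hence (4) implies (5). Finally, (5) forces $e(K)=\omega(D)$, which implies (1) by Theorem~\ref{thm:Ito}.
\end{proof}

\begin{remark}
The equivalence of (2) and (5) is part (i) of~\cite[Conjecture 1]{It2}. Part (ii) states that $e(K)=\omega(D)$ if and only if $D$ is positive. It has to be read for reduced diagrams, as the unknot with one negative kink shows, and in that form it is Theorem~\ref{thm:Ito}.
\end{remark}

\section{The braid index of alternating links}\label{sec:braid}

For alternating diagrams we can replace the gap $2$ in Theorem~\ref{thm:Ito} by a sum over the negative blocks. Theorem~\ref{thm:rings} confines all monomials of $P_K$ to one half-plane, and the Jones polynomial will place some monomial in another. As far as we recall, comparing $P_K$ with the Jones polynomial is also how Stoimenow obtained~\cite[Theorem 6.1]{St}, and we do not claim that idea. The first lemma is a known formula, rewritten in terms of blocks.

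\begin{lemma}\label{lem:Jones}
If $D$ is a connected reduced alternating diagram of $K$, then the lowest power of $t$ in $V_K(t)$ is $\omega(D)/2-c_-$.
\end{lemma}
\begin{proof}
Let $s_A$ and $s_B$ be the numbers of circles in the all-$A$ and the all-$B$ state of the Kauffman bracket. By the theorem of Kauffman, Murasugi and Thistlethwaite (see~\cite[Chapter 5]{Li}), we have $s_A+s_B=c+2$, and the lowest power of $t$ is
\begin{equation}\label{eq:KMT}
\frac{3w-c-2s_A+2}{4}=\frac{c_+-s_A+1}{2}-c_-.
\end{equation}
The Seifert smoothing is the $A$-smoothing at a positive crossing and the $B$-smoothing at a negative one. Start from the Seifert state and change the smoothing at the edges of a spanning tree of $\Gamma$. The resulting state has a single circle. It has $c_+-\beta_++\beta_-$ smoothings of type $B$ and $c_--\beta_-+\beta_+$ of type $A$. Changing one smoothing changes the number of circles by one, so
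$$
s_A\le1+c_+-\beta_++\beta_-\quad\mbox{and}\quad s_B\le1+c_--\beta_-+\beta_+.
$$
The right hand sides add up to $c+2$, so both are equalities. We substitute the first one into~\eqref{eq:KMT}.
\end{proof}

\begin{theorem}\label{thm:degrees}
If $D$ is a connected reduced alternating diagram of $K$, then
$$
e(K)\le\omega(D)-2\mu_-\quad\mbox{and}\quad E(K)\ge\omega(D)+2\mu_+.
$$
\end{theorem}
\begin{proof}
The second substitution in~\eqref{eq:special} turns $v^iz^j$ into $t^{i-j/2}(t-1)^j$. As a Laurent series in $t^{1/2}$ this starts in degree $i-j/2$, also when $j$ is negative. By Lemma~\ref{lem:Jones}, some $v^iz^j$ occurring in $P_K$ must therefore satisfy
$$
2i-j\le\omega(D)-2c_-.
$$
By Proposition~\ref{prop:rings} and Theorem~\ref{thm:rings}, the same monomial satisfies
$$
i-j\ge2\mu_--2c_-.
$$
Subtraction gives $i\le\omega(D)-2\mu_-$. The bound on $E(K)$ follows by passing to the mirror image, which negates $\omega(D)$ and exchanges $\mu_+$ and $\mu_-$.
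\end{proof}

\begin{theorem}\label{thm:braid}
Let $D$ be a connected reduced alternating diagram of $K$ whose Seifert graph has $k$ blocks. Then
\begin{equation}\label{eq:braid}
\br(K)\ge1+\frac{E(K)-e(K)}{2}\ge1+\sum_B\mu(B)\ge1+\frac{s(D)-1+k}{2}.
\end{equation}
Moreover, every band presentation of $K$ has at least $\mu_-$ negative bands and at least $\mu_+$ positive bands.
\end{theorem}
\begin{proof}
The first inequality is~\eqref{eq:MFW} for a minimal closed braid, and the second is Theorem~\ref{thm:degrees}. The third follows from~\eqref{eq:half}, because $\sum_B(s(B)-1)=s(D)-1$.

For a band presentation on $n$ strands, Proposition~\ref{prop:slice}, \eqref{eq:bands} and~\eqref{eq:MFW} give
$$
\omega(D)\le1-\chi_4(K)\le(k_+-k_--n+1)+2k_-\le e(K)+2k_-.
$$
Hence $k_-\ge\mu_-$ by Theorem~\ref{thm:degrees}. The mirror image gives $k_+\ge\mu_+$.
\end{proof}

\begin{example}
Place a negative copy of the block $B_0$ of Example~\ref{ex:hex} inside a Seifert circle and a positive copy outside it, with this circle as their common vertex. However the crossings are interleaved along the circle, the diagram is reduced and alternating, with $s=13$, $\omega=0$ and $\mu_+=\mu_-=4$. Thus $e(K)\le-8$, $E(K)\ge8$ and $\br(K)\ge9$, and every band presentation has at least four bands of each sign. The bound in~\cite{St} gives $\br(K)\ge8$.
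\end{example}

\section{Connecting the bound with the formula for rational links}\label{sec:connect}

We first recall what we need from~\cite{DEH}. A {\em primitive block} is either a single even integer, or a string of odd length at least three whose first and last entries are odd and whose other entries in odd positions are even. Up to mirror image, every nontrivial oriented rational link $K$ has a reduced alternating diagram $D$ in the {\em preferred standard form} of~\cite{DEH}, given by a continued fraction $[0,a_1,\ldots,a_n]$ in which $(a_1,\ldots,a_n)$ is a concatenation of primitive blocks with positive entries. This diagram has four horizontal strands. Its twistboxes have $a_1,\ldots,a_n$ crossings, and they lie alternately on the middle two and on the top two strands.

Let $\ell$ be the number of primitive blocks. Let $S_1$ and $S_2$ be the sums of the entries in odd and in even positions of their primitive blocks, respectively. By~\cite[Theorem 4.3]{DEH}, the crossing sign is constant on a primitive block and changes from each primitive block to the next. By~\cite[Theorem 5.3]{DEH} and its proof,
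\begin{equation}\label{eq:DEH}
\br(K)=1+S_1/2,
\end{equation}
and the all-even continued fraction of $K$ has $\ell+S_2$ nonzero entries.

\begin{theorem}\label{thm:rational}
For the above diagram $D$ of a rational link, the blocks of the Seifert graph are the primitive blocks. All inequalities in Theorem~\ref{thm:degrees} and in~\eqref{eq:braid} are equalities.
\end{theorem}
\begin{proof}
The degree of the Conway polynomial $P_K(1,z)$ is the length of the all-even continued fraction, by~\cite[Proposition 14]{LM}. It is also $c-s+1$, since $D$ is connected and alternating (see~\cite{Cr}). As $c=S_1+S_2$, we get $S_1=s-1+\ell$. So~\eqref{eq:DEH} becomes
\begin{equation}\label{eq:ell}
\br(K)=1+\frac{s-1+\ell}{2}.
\end{equation}

Consider the vertical line between two consecutive primitive blocks. It meets $D$ in four points, two in each direction. The two twistboxes next to it are twisted in opposite senses and have opposite crossing signs. Hence the two strands are equally directed in both boxes, or oppositely directed in both. The first possibility would give three strands with the same direction, so the second one holds. The Seifert smoothing then joins the middle two points on one side of the line and the top two points on the other side. Thus three of the four points lie on one Seifert circle. So does the fourth, because every circle meets the line an even number of times.

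Every other Seifert circle lies on one side of the line, and so no block of $\Gamma$ has crossings on both sides. Each block is therefore contained in a primitive block, and the number $k$ of blocks is at least $\ell$. Comparing~\eqref{eq:braid} with~\eqref{eq:ell}, we find that $k=\ell$ and that equality holds throughout~\eqref{eq:braid}. In particular $E(K)-e(K)=2\mu_++2\mu_-$, which forces equality in both parts of Theorem~\ref{thm:degrees}.
\end{proof}

\begin{example}
The knot of Example~\ref{ex:61} has the primitive blocks $(4)$ and $(2)$, with $\mu_+=2$ and $\mu_-=1$. We recover $e(K)=-2$, $E(K)=4$ and $\br(K)=4$.
\end{example}

\begin{example}
Equality is not limited to rational links. Let $D$ be a connected reduced alternating diagram in which every block has a color class whose vertices all have degree two in that block. For instance, the blocks may be arbitrary $2$-connected plane graphs with every edge subdivided once, interleaved in any way along the Seifert circles that separate them. Then $\sum_B\mu(B)\ge c/2$, and Theorem~\ref{thm:braid} gives $\br(K)\ge1+c/2$. Ohyama~\cite{Oh} proved that $\br(K)\le1+c/2$ for every non-split link with a diagram of $c$ crossings. Hence $\br(K)=1+c/2$ for all these links.
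\end{example}

\end{document}
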